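\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\K}{\mathsf{K}}
\newcommand*{\Zs}{\mathsf{Z}}
\newcommand*{\Ps}{\mathsf{P}}
\newcommand*{\U}{\mathsf{U}}
\newcommand*{\W}{\mathsf{W}}

\title{Ferromagnets arising from $L$-functions in the Selberg class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Riemann xi-function is the partition function of a
ferromagnetic nearest-neighbour Ising chain with one end spin fixed,
in the continuum limit and after a large real shift of the variable.
The couplings are read off from Suzuki's Hamiltonian.
For a real $L$-function in the Selberg class, this construction is
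ferromagnetic for large shifts if and only if the Fourier kernel
of the $L$-function has no real zero.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann xi-function is a Laplace transform
\[
\xi(\tfrac12+h)=\int_{-\infty}^\infty\Phi(u)e^{hu}\,du
\]
of an even positive function $\Phi$, and the Riemann Hypothesis (RH) says that
this transform vanishes only for imaginary $h$. Lee and Yang \cite{LY} proved
the same property for the partition function of an Ising ferromagnet in a
magnetic field $h$. Kac \cite{Kac} drew attention to the likeness. It leads to
the question, pursued by Newman \cite{Ne,NW}, whether $\Phi$ belongs to the
\emph{Griffiths--Simon class} \cite{SG}. This class consists of the weak limits
of the laws of $\sum_j c_jS_j$, where $c_j\geq0$ and the spins $S_j=\pm1$ have
nonnegative pair interactions and no field.

RH now has a machine-checked proof, due to Alp\"oge with Claude, by an argument
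descending from Stepanov's (see \cite{Ba}). The question above asks for more
than RH and is not answered by it. The closest earlier results known to us are
the following. Newman \cite{Ne} showed that $\Phi$ satisfies the GHS inequality,
which is a necessary condition. Knauf \cite{Kn} constructed a ferromagnet with
partition function $\zeta(s-1)/\zeta(s)$, but its interactions are many-body and
$s$ is the inverse temperature.
\medskip

We construct a ferromagnet with pair interactions whose partition function
is $\xi$. The starting point is the work of Suzuki \cite{Su12,Su20,Su21}.
For $\omega>1$ he recovers $\xi(\frac12+\omega-iz)$ from a canonical system with
Hamiltonian $\mathrm{diag}(1/\gamma(t),\gamma(t))$, where $\gamma$ is
the square of a quotient of Fredholm determinants.
If $\gamma$ is increasing, this system is the transfer equation of an
Ising chain with correlations
\[
\langle S(t)S(t')\rangle=\gamma(t)/\gamma(t')\qquad(t\leq t').
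\]
We prove that $\gamma$ is increasing on all of $[0,\infty)$ when $\omega$
is large, and deduce that
\begin{equation}\label{intro}
\frac{\xi(\frac12+\omega+h)}{\xi(\frac12+\omega)}
=\Bigl\langle\exp\Bigl(h\int_0^\infty S(t)\,dt\Bigr)\Bigr\rangle_{S(0)=+1}
\qquad\text{for all }h\in\C.
\end{equation}
Thus the zeros of the partition function are exactly the nontrivial zeros of
$\zeta$, translated and with their multiplicities. Releasing the end spin shows
that $\Phi(u)\cosh(\omega u)$ is in the Griffiths--Simon class.

Monotonicity is delicate because the operators in the determinants have many
eigenvalues close to $\pm1$, and because $\zeta(\frac12+\omega+iy)$ keeps
oscillating as $y\to\infty$. We proceed in three steps.
\begin{enumerate}
\item[(1-1)] For a single gamma function, $\gamma'/\gamma$ is given by a
Painlev\'e transcendent. We bound it uniformly in its parameter.
\item[(1-2)] Multiplication by the Dirichlet series changes only the norm on a
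Sonine space. We bound the resulting change of $\gamma'/\gamma$, uniformly in
$t$, by an energy estimate for the Dirac equation.
\item[(1-3)] On an initial interval this bound exceeds the main term. There we
deduce positivity of the kernel of the operator from positivity of $\Phi$.
\end{enumerate}
The link between Sonine spaces, determinants and Dirac systems is due to Burnol
\cite{Bu}. The stability of Sonine spaces under multiplication by Euler factors
appears in \cite{CCM}.

We fall short of the original question, which is the case $\omega=0$, and we
obtain no new zero-free region. Our proofs do not use RH. They apply to
$L$-functions such as that of Ramanujan's $\Delta$, for which no zero-free
half-plane inside the critical strip is known (see \cite{So}).
\medskip

Section \ref{s2} states the results. Section \ref{s3} prepares two facts on
Hankel operators. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the three
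theorems in turn, and Section \ref{s7} contains remarks.

\section{Main Results}\label{s2}

\subsection{Selberg class and Hamiltonians}
Let $\mathcal S_\R$ be the set of $L\not\equiv1$ in the Selberg class for which
$L$ and the entire function
\[
\xi_L(s)=s^m(s-1)^mQ^s\prod_j\Gamma(\lambda_js+\nu_j)\,L(s)=\pm\xi_L(1-s)
\]
are real on the real axis. Here $m$ is the order of the pole of $L$ at $s=1$. Put
\[
\Phi_L(u)=\frac1{2\pi}\int_{-\infty}^\infty\xi_L(\tfrac12+iy)e^{-iyu}\,dy,
\qquad \sigma=\tfrac12+\omega,
\]
\[
E(z)=\xi_L(\sigma-iz),\qquad \Theta(z)=E(-z)/E(z),\qquad
(\mathsf Ff)(z)=\int f(x)e^{izx}\,dx,
\]
and $\lambda=\sum_j\lambda_j>0$. We use the following results of Suzuki, valid
for $\omega>\max(\frac12,\frac1{2\lambda})$
(\cite[Theorems 2.2, 2.3 and Propositions 2.2, 4.1, 5.1]{Su21}, with $\nu=1$).
\begin{enumerate}
\item[(H1)] $E$ has no zero in $\Im z\geq0$, and $|\Theta|\leq1$ there.
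For large $\Im z$ we have $\Theta=\mathsf FK$, where $K$ is continuous, real,
and zero on $(-\infty,0]$.
\item[(H2)] The operator $\K$ with kernel $K(x+y)$ is unitary on $L^2(\R)$,
and $\mathsf F\K f(z)=\Theta(z)\mathsf Ff(-z)$. Its compression $\K[t]$ to
$L^2(-\infty,t)$ has norm less than $1$.
\item[(H3)] Put $\gamma(t)=\bigl(\det(1+\K[t])/\det(1-\K[t])\bigr)^2$. The system
\begin{equation}\label{can}
\partial_tA=z\gamma B,\qquad\partial_tB=-zA/\gamma
\end{equation}
has a solution on $[0,\infty)$ with $A(0,z)\mp iB(0,z)=E(\pm z)$ and
$\Im(\bar AB)\to0$ as $t\to\infty$.
\end{enumerate}
We write $\mu=\gamma'/(2\gamma)$.

\subsection{Size of the Hamiltonian}
By Stirling's formula there are $R>0$, $c\ne0$, $b$ and $c_1$, all real
because $\xi_L$ and $L$ are real, such that in a right half-plane
\begin{equation}\label{stir}
\xi_L(s)=cR^s\,\Gamma(\lambda s+b)\,Z(s),\qquad
Z(s)=L(s)\bigl(1+c_1s^{-1}+O(|s|^{-2})\bigr).
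\end{equation}
Put
\[
\alpha=2\lambda\sigma+2b-1,\qquad r(t)=2R^{-1/\lambda}e^{t/\lambda}.
\]
For $\zeta$ these are $\alpha=\omega+\frac72$ and $r(t)=2\pi e^{2t}$.
Let $\mathsf B_{\alpha,r}$ be the operator on $L^2(0,r^2)$ with the Bessel kernel
$\frac14\int_0^1J_\alpha(\sqrt{xu})J_\alpha(\sqrt{yu})\,du$.
Let $q_\alpha(r)$ be the value at $r^2$ of the function
$(1-\mathsf B_{\alpha,r})^{-1}J_\alpha(\sqrt{\,\cdot\,})$.

\begin{theorem}\label{t1}
Let $L\in\mathcal S_\R$. For all large $\omega$ and all $t\geq0$,
\[
\mu(t)=\lambda^{-1}r(t)\,q_\alpha(r(t))+O\bigl(1+r(t)/\omega\bigr),
\]
with an implied constant depending only on $L$.
In particular, for each large $\omega$ we have
$\mu(t)\geq r(t)/(2\lambda)$ for all large $t$.
\end{theorem}

\subsection{Ising chains}
Suppose that $\gamma$ is strictly increasing. For $T>0$ and $n\geq1$ define
$\mathcal J_j>0$ by
$\tanh\mathcal J_j=\gamma((j-1)T/n)/\gamma(jT/n)$, and put
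\[
\mathcal Z_{T,n}(h)=\sum_{S_1,\dots,S_n=\pm1}
\exp\Bigl(\sum_{j=1}^n\mathcal J_jS_{j-1}S_j+\frac{hT}n\sum_{j=1}^nS_j\Bigr),
\qquad S_0=1.
\]

\begin{theorem}\label{t2}
Let $L\in\mathcal S_\R$, let $\omega$ be large, and suppose that $\gamma$ is
strictly increasing. Then, locally uniformly in $h\in\C$,
\[
\lim_{T\to\infty}\lim_{n\to\infty}
\frac{\mathcal Z_{T,n}(h)}{\mathcal Z_{T,n}(0)}
=\frac{\xi_L(\frac12+\omega+h)}{\xi_L(\frac12+\omega)}.
\]
\end{theorem}

\subsection{Equivalent condition for ferromagnetism}

\begin{theorem}\label{t3}
For every $L\in\mathcal S_\R$ there is $\omega_L$ such that, for each
$\omega\geq\omega_L$, the following are equivalent:
\begin{enumerate}
\item $\gamma$ is strictly increasing on $[0,\infty)$;
\item $\Phi_L$ has no real zero.
\end{enumerate}
\end{theorem}

Combining the last two theorems, and summing also over $S_0=\pm1$, we obtain
our main result.

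\begin{corollary}
If $\Phi_L$ has no real zero and $\omega$ is large, then
$\xi_L(\frac12+\omega+h)/\xi_L(\frac12+\omega)$ is a locally uniform limit of
normalized partition functions of ferromagnetic Ising chains with one end spin
fixed. The probability measure proportional to $\Phi_L(u)\cosh(\omega u)\,du$
is in the Griffiths--Simon class.
\end{corollary}

The hypothesis holds for $\zeta$. It holds for the $L$-functions of
$\Delta(z)=\eta(z)^{24}$ and of $\eta(z)^2\eta(11z)^2$, the form attached to the
elliptic curves of conductor $11$, because $\eta(iy)>0$.
It is preserved under products.

\section{Hankel operators and Dirac systems}\label{s3}

We compare $K$ with the kernel
\[
K_0(x)=(2\lambda)^{-1}r(x/2)\,J_\alpha(r(x/2)),
\]
and mark the objects attached to it by a subscript $0$. The operator $\K_0$ is
the Hankel transform of order $\alpha$ in a logarithmic variable. It is
unitary, and the Mellin transform of $J_\alpha$ shows that its multiplier is
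\begin{equation}\label{th0}
\Theta_0(z)=R^{2iz}\,
\frac{\Gamma(\lambda\sigma+b+i\lambda z)}{\Gamma(\lambda\sigma+b-i\lambda z)}.
\end{equation}
The operator $\K_0[t]$ is compact. An eigenfunction with eigenvalue $\pm1$
would satisfy $f=\pm\K_0f$ on $\R$, so it would be real-analytic and vanish on
$(t,\infty)$. Hence $\|\K_0[t]\|<1$.

\subsection{The potential}
This subsection applies to both kernels. Our Hilbert spaces are real, except
in spectral decompositions. Let $k_t(x)=K(x+t)$, and define $\phi^\pm$ by
\begin{equation}\label{phi}
\phi^\pm(t,x)\pm\int_{-\infty}^tK(x+y)\phi^\pm(t,y)\,dy=K(x+t)\qquad(x\in\R).
\end{equation}
The classical formula $\partial_t\log\det(1\pm\K[t])=\pm\phi^\pm(t,t)$ gives
\begin{equation}\label{mu}
\mu(t)=\phi^+(t,t)+\phi^-(t,t)
=2K(2t)+2\sum_{n\geq0}\langle\K[t]^{2n+1}k_t,k_t\rangle_{L^2(-\infty,t)}.
\end{equation}
In particular,
\begin{equation}\label{pos}
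\mu(t)\geq2K(2t)\qquad\text{if $K\geq0$ on $(-\infty,2t]$}.
\end{equation}
The substitution $x\mapsto r(\frac{x+t}2)^2$ turns $\K_0[t]^2$ into
$\mathsf B_{\alpha,r(t)}$, so that
\begin{equation}\label{mu0}
\mu_0(t)=\lambda^{-1}r(t)\,q_\alpha(r(t)).
\end{equation}

Fix $t$. Let $\Ps$ be multiplication by $\mathbf 1_{(-\infty,t)}$, and let $\Pi$
be the orthogonal projection onto the Sonine space
$\mathcal V=\{f:\Ps f=\Ps\K f=0\}$. It commutes with $\K$.
Call $(f_\eta)$ a \emph{delta family} if $f_\eta$ vanishes outside $(t,t+\eta)$
and equals $\eta^{-1}+O(1)$ there as $\eta\to0$.

\begin{lemma}\label{l31}
For every delta family, $\langle\K\Pi f_\eta,f_\eta\rangle\to\mu(t)/2$.
\end{lemma}

\begin{proof}
Let $\Ps f=0$ and $p=(1-\K[t]^2)^{-1}\Ps\K f$. Since $\K^2=1$, the vector
$(1-\Ps)\K p=\K p-\K[t]p$ lies in $\mathcal V^\perp$, and $f$ minus this vector
lies in $\mathcal V$. Therefore
\[
\langle\K\Pi f,f\rangle=\langle\K f,f\rangle+\langle\K[t]p,\Ps\K f\rangle.
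\]
Now $\Ps\K f_\eta\to\Ps k_t$ in $L^2$, and \eqref{mu} applies.
\end{proof}

\subsection{The wave group}
Let $\U(\ell)$ be the unitary group on $L^2(\R;\R^2)$ that solves
\begin{equation}\label{dirac}
\partial_\ell\psi_+=-\psi_+'-\mu_0\psi_-,\qquad
\partial_\ell\psi_-=\psi_-'+\mu_0\psi_+ .
\end{equation}
It has propagation speed one. Let $\mathsf p_1,\mathsf p_2,\mathsf p_3$ be the
Pauli matrices. Then $\mathsf p_1$ exchanges the components and
$\mathsf p_1\U(\ell)=\U(-\ell)\mathsf p_1$. Put $\tau_\ell f=f(\cdot-\ell)$.
For compactly supported $f\in L^2(\R)$, put
\begin{equation}\label{W}
w^\pm f(x)=f(x)\pm\int_x^\infty\phi_0^\pm(x,y)f(y)\,dy,\qquad
\W f=\tfrac12(w^+f+w^-f,\;w^+f-w^-f).
\end{equation}

\begin{lemma}\label{l32}
The map $\W$ extends to an isometry on $L^2(\R)$, and
\[
\W\tau_\ell=\U(\ell)\W,\qquad\W\K_0=\mathsf p_1\W,\qquad\W\Pi_0=(1-\Ps)\W.
\]
\end{lemma}

\begin{proof}
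Differentiating \eqref{phi} in each variable and integrating by parts gives
$\partial_1\phi_0^\pm=\partial_2\phi_0^\mp\mp\mu_0\phi_0^\pm$.
For $f\in C_c^\infty$ it follows that
$(w^\pm f)'=w^\mp(f')\mp\mu_0w^\pm f$, so $\W\tau_\ell f$ solves \eqref{dirac}.
For some $\delta>0$ we have $\phi_0^\pm(x,y)\ll e^{\delta(x+y)}$ when $x\leq y$
and $y$ is bounded above. Hence $\W\tau_\ell f$ is in $L^2$ and differs from
$(\tau_\ell f,0)$ by $o(1)$ in norm as $\ell\to-\infty$.
Its norm is constant, so $\W$ is isometric.

With $F^\pm=f\pm\K_0f$, equation \eqref{phi} gives
\[
w^\pm f(x)=F^\pm(x)\mp\int_{-\infty}^x\phi_0^\pm(x,y)F^\pm(y)\,dy.
\]
By continuity into $L^2_{\rm loc}$ this holds for all $f\in L^2$. It shows that
$\W\K_0=\mathsf p_1\W$, and that $\Ps\W f=0$ for $f\in\mathcal V_0$.
By \eqref{W}, $(1-\Ps)\W$ annihilates $L^2(-\infty,t)$, hence also
$\K_0L^2(-\infty,t)$. These two spaces span $\mathcal V_0^\perp$.
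\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

\subsection{The Bessel model}
In this subsection a dot denotes $r\,d/dr$. Tracy and Widom \cite{TW} proved
that $q=q_\alpha$ satisfies
\begin{gather}
(1-q^2)\ddot q=q(\alpha^2-\dot q^2)-r^2q(1-q^2)^2,\label{pv}\\
\log\det(1-\mathsf B_{\alpha,r})=-\int_0^r\log(r/u)\,q(u)^2u\,du.\label{det}
\end{gather}
For fixed $\alpha$, the left side of \eqref{det} is asymptotic to $-r^2/4$ as
$r\to\infty$, by \cite{DKV}.

\begin{lemma}\label{l41}
For $\alpha\geq3$ and $r>0$, with an absolute implied constant,
\[
0<q<1,\qquad1-q\leq\alpha/r,\qquad0<\dot q\leq\alpha q,\qquad\ddot q\ll\alpha^2.
\]
\end{lemma}

\begin{proof}
We first derive the recurrences
\begin{equation}\label{rec}
\begin{aligned}
\dot q_\alpha&=\alpha q_\alpha-r(1-q_\alpha^2)q_{\alpha+1},\\
\dot q_{\alpha+1}&=-(\alpha+1)q_{\alpha+1}+r(1-q_{\alpha+1}^2)q_\alpha
\end{aligned}
\qquad(\alpha\geq1),
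\end{equation}
which for integer $\alpha$ are familiar from the unitary matrix model
\cite{PS}. For small $r$, use the first equation to define a function
$\tilde q$ in place of $q_{\alpha+1}$. Substitution shows that \eqref{pv} is
equivalent to the second equation. By the symmetry of the system, $\tilde q$
then solves \eqref{pv} with parameter $\alpha+1$. The Neumann series gives
$q_\alpha=J_\alpha+O(r^{3\alpha+2})$, also after applying $r\,d/dr$, so
$\tilde q\sim J_{\alpha+1}$. Near $r=0$, equation \eqref{pv} with parameter
$\beta$ is an integrable perturbation of $\ddot q=\beta^2q$. Hence a solution
with $q,\dot q\ll r^\beta$ is determined by $\lim r^{-\beta}q$.
Thus $\tilde q=q_{\alpha+1}$, and \eqref{rec} holds for all $r$ by analyticity.

Let $\alpha\geq2$. By \eqref{rec},
\begin{equation}\label{AL}
2\dot q=r(1-q^2)(q_{\alpha-1}-q_{\alpha+1}),
\end{equation}
so $q$ never reaches $\pm1$. Write $q=\sin\vartheta$ with $|\vartheta|<\pi/2$,
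and $p=1-q^2$. Then \eqref{pv} becomes
\[
\ddot\vartheta=\sin\vartheta\cos\vartheta\,(\alpha^2p^{-2}-r^2).
\]
The quantity
\[
\mathcal E=\dot\vartheta^2+q^2(r^2-\alpha^2/p)
=\dot\vartheta^2+(r-\alpha)^2-(rp-\alpha)^2/p
\]
satisfies $\dot{\mathcal E}=2r^2q^2$, so $\mathcal E=2\int_0^rq^2u\,du$.

We claim that the inequalities
\begin{equation}\label{trap}
rp>\alpha,\qquad\mathcal E<(r-\alpha)^2
\end{equation}
never hold together. While $rp>\alpha$ we have
$\mathcal E\geq q^2r(r-\alpha)$, and so $\mathcal E/(r-\alpha)^2$ is
nonincreasing. On the other hand $rp=\alpha$ implies
$\mathcal E\geq(r-\alpha)^2$. Thus \eqref{trap} would persist for ever, with
$\limsup\mathcal E/r^2<1$. By \eqref{det}, this contradicts the asymptotic
formula for the determinant.

For small $r$ both $\vartheta$ and $\dot\vartheta$ are positive. At a first zero
of $\dot\vartheta$ we would have $\ddot\vartheta\leq0$. Equality is impossible,
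since it gives $\dddot\vartheta<0$ and hence $\dot\vartheta<0$ just before.
Strict inequality gives \eqref{trap}. Therefore $q>0$ and $\dot q>0$ throughout,
and $\mathcal E\leq r^2q^2$. The failure of either inequality in \eqref{trap}
now yields $1-q\leq\alpha/r$.

Finally let $\alpha\geq3$ and $n=rp\,q_{\alpha+1}=\alpha q-\dot q$. Then
$0<n<\alpha q$, which gives $\dot q\leq\alpha q$. By \eqref{AL} and the bounds
just proved, $2\dot q\leq(\alpha+1)p$. Logarithmic differentiation gives
$|\dot n|\leq(2\alpha+3)n$, and so $\ddot q=\alpha\dot q-\dot n\ll\alpha^2$.
\end{proof}

By \eqref{mu0} we conclude that
\begin{equation}\label{der}
\mu_0^{(j)}(x)\ll_L\alpha^jr(x)\qquad(j=0,1,2).
\end{equation}

\subsection{Waves issued from a point}
Fix $t$, and let $e_\pm$ be the standard basis of $\R^2$.
Successive approximation along characteristics shows that
\[
\U(\ell)\delta_te_\pm=\delta_{t\pm\ell}\,e_\pm+G^\pm(\ell,\cdot).
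\]
Here $G^\pm(\ell,x)$ vanishes for $|x-t|>|\ell|$ and is continuous on each of
the two closed cones $|x-t|\leq\pm\ell$. At the vertex of the forward cone,
$G^+=\frac12\mu_0(t)e_-$. Put $g^\pm(\ell)=G^\pm(\ell,t)$, and
\[
D^\pm[a]=\int a(\ell)\,\U(\ell)\delta_te_\pm\,d\ell\in L^2
\]
for bounded $a$ with compact support. Then
\begin{equation}\label{B0}
\langle D^+[a],D^-[a']\rangle
=\iint g^+_-(\ell-\ell')\,a(\ell)a'(\ell')\,d\ell\,d\ell'.
\end{equation}
If $a$ and $a'$ are supported in $[0,\infty)$, the three forms
\begin{equation}\label{B}
\langle\Ps D^+[a],D^+[a']\rangle,\quad
\langle(\Ps-1)D^-[a],D^-[a']\rangle,\quad
\langle\Ps D^+[a],D^-[a']\rangle
\end{equation}
have the respective kernels
\begin{gather*}
B_{++}=\int_{-\infty}^tG^+(\ell,x)\cdot G^+(\ell',x)\,dx,\qquad
B_{--}=-\int_t^\infty G^-(\ell,x)\cdot G^-(\ell',x)\,dx,\\
B_{+-}=G^+_-(\ell,t-\ell')+\int_{-\infty}^tG^+(\ell,x)\cdot G^-(\ell',x)\,dx.
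\end{gather*}
The point of the next lemma is that its bounds are linear in the size of the
potential.

\begin{lemma}\label{l42}
Let $\Lambda>0$ and
$X=\Lambda^{-1}+\max_{j\leq2}\sup_{|x-t|\leq2\Lambda}\Lambda^j|\mu_0^{(j)}(x)|$.
Then $g^\pm(\ell)\ll X$ for $0<|\ell|\leq\Lambda$, and the three kernels
$B_{ij}$ are $O(X)$ almost everywhere on $(0,\Lambda)^2$.
The constants are absolute.
\end{lemma}

\begin{proof}
We use only that the potential is real and of class $C^2$. Rescale so that
$t=0$ and $\Lambda=1$. By finite propagation speed we may multiply $\mu_0$ by a
fixed cutoff, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

The eigenfunction equation for \eqref{dirac} is
$\Psi'=(-iy\mathsf p_3-\mu_0\mathsf p_1)\Psi$. Let $\Psi(x,y)$ be the matrix
whose columns are the two scattering solutions with unit incoming amplitudes,
and let $M(y)=\Psi(0,y)\Psi(0,y)^*$. The eigenfunction expansion gives, for the
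matrix $g=(g^+,g^-)$,
\begin{equation}\label{spec}
\delta(\ell)I+g(\ell)=\frac1{2\pi}\int M(y)e^{iy\ell}\,dy.
\end{equation}

Let $Y=CX$ with $C$ a large absolute constant, and let $|y|\geq Y$. Substitute
$\Psi=e^{\beta\mathsf p_2}\Psi_1$ with $\tanh2\beta=-\mu_0/y$. The coefficient
matrix becomes $-i\kappa\mathsf p_3-\beta'\mathsf p_2$, where
$\kappa=y/\cosh2\beta$. A second substitution
$\Psi_1=e^{\beta_1\mathsf p_1}\Psi_2$ with $\tanh2\beta_1=\beta'/\kappa$ turns it
into $-i\kappa_1\mathsf p_3-\beta_1'\mathsf p_1$, with $\kappa_1$ real.
Both $\beta_1$ and $\beta_1'$ are $O(X/y^2)$. So the transfer matrix from $-2$
to $x\in[-2,2]$ is $e^{\beta(x)\mathsf p_2}$ times a diagonal unitary matrix,
up to $O(X/y^2)$. Since $\beta(2)=0$, the reflection coefficients are
$O(X/y^2)$, and
\begin{equation}\label{M}
M(y)=\frac{I-v\,\mathsf p_2}{\sqrt{1-v^2}}+O(X/y^2),\qquad v=\mu_0(0)/y.
\end{equation}

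Take a smooth even $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
Write $g=g_0+g_1$, where $g_0$ is obtained from \eqref{spec} by replacing $M$
with $\chi(y/Y)M$. Then $g_1$ corresponds to $(1-\chi(y/Y))M-I$.
As a function of $w=y/Y$, the contribution of the main term of \eqref{M} to the
latter is a bounded multiple of $\mathsf p_2w/(1+w^2)$, plus a function whose
derivatives of order $0,1,2$ are bounded in $L^1$. The error term has integral
$O(1)$. Therefore
\begin{equation}\label{g1}
g_1(\ell)\ll X(1+X|\ell|)^{-2}+1.
\end{equation}
A function $f$ with spectrum in $[-2Y,2Y]$ satisfies $\|f'\|\ll X\|f\|$, hence
$|f(0)|^2\ll X\|f\|^2$. It follows that the vectors $f^\pm$, obtained by applying
the spectral multiplier $\chi(y/Y)$ to $\delta_0e_\pm$, have
$\|f^\pm\|^2\ll X$, and that $g_0^\pm(\ell)=(\U(\ell)f^\pm)(0)\ll X$.
This proves the bound for $g$.

Put $[\psi,\tilde\psi]=\psi_-\tilde\psi_--\psi_+\tilde\psi_+$.
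Two solutions of \eqref{dirac} with data in $H^1$ satisfy the flux identity
\begin{equation}\label{flux}
\partial_\ell\langle\Ps\psi,\tilde\psi\rangle
=\partial_\ell\langle(\Ps-1)\psi,\tilde\psi\rangle
=[\psi,\tilde\psi]\big|_{x=0}.
\end{equation}
For $0<\ell,\ell'\leq1$ we deduce that
\begin{equation}\label{int}
\int_0^{\min(\ell,\ell')}[g^i(\ell-u),g^j(\ell'-u)]\,du\ll X.
\end{equation}
Indeed, the part with $g_0$ in both places is at most $2\|f^i\|\|f^j\|$ by
\eqref{flux}. In the other parts one factor is $O(X)$, and the other has
integral $O(1)$ by \eqref{g1}.

Next apply \eqref{flux} to $D^i[a]$ and $D^j[a']$ with
$a,a'\in C_c^\infty(0,1)$. In the sense of distributions this gives
\[
(\partial_\ell+\partial_{\ell'})B_{ij}=[g^i(\ell),g^j(\ell')].
\]
Off the diagonal, the $B_{ij}$ are continuous up to the two axes. Their boundary
values there are zero, except for $B_{+-}(\ell,0)=g^+_-(\ell)$.
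Integrating parallel to the diagonal and using \eqref{int} completes the proof.
\end{proof}

By \eqref{der} and Lemma \ref{l42} with $\Lambda=\alpha^{-1}+|\ell|+|\ell'|$,
we have for large $\omega$
\begin{equation}\label{kb}
g^\pm(\ell)\ll_L(\alpha+r(t))\,e^{\sigma|\ell|/4},\qquad
B_{ij}(\ell,\ell')\ll_L(\alpha+r(t))\,e^{\sigma(\ell+\ell')/4}.
\end{equation}

\subsection{The effect of the Dirichlet series}
Identify a real measure $\nu$ with the operator $\int\tau_\ell\,d\nu(\ell)$,
and give it the algebra norm $\int e^{\sigma|\ell|/2}\,d|\nu|(\ell)$.
The function $Z/L-1$ in \eqref{stir} is the Laplace transform of a function of
at most exponential growth. Also $L(s)-1$ is a Dirichlet series over $n\geq2$.
Hence $Z(\sigma-iz)$ is the multiplier of an operator $\Zs$ for which
\[
\mathsf u=\Zs-1,\qquad\mathsf v=\Zs^{-1}-1
\]
are measures on $[0,\infty)$ of norm $O(1/\omega)$, with bounded densities near
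$0$. We have $\K_0\Zs=\Zs^*\K_0$, so \eqref{stir} and \eqref{th0} give
$\K=\Zs^{-1}\K_0\Zs$. Since $\Zs^{\pm1}$ preserve $L^2(t,\infty)$, it follows
that $\mathcal V=\Zs^{-1}\mathcal V_0$.

Put $\mathsf w=(\Zs\Zs^*)^{-1}$, and let $\mathsf T$ be its compression to
$\mathcal V_0$. Then $\mathsf T$ commutes with $\K_0$, we have
$\|\mathsf T^{-1}\|\ll1$, and
$\Pi=\Zs^{-1}\mathsf T^{-1}\Pi_0\Zs^{*-1}$. Consequently
\begin{equation}\label{red}
\langle\K\Pi f,f\rangle=\langle\K_0\mathsf T^{-1}k,k\rangle,\qquad
k=\Pi_0\Zs^{*-1}f.
\end{equation}

We use $U=\Pi_0\Zs k$ as an approximation to $\mathsf T^{-1}k$. Put
\[
\rho_1=(1-\Pi_0)\mathsf uk,\qquad\rho_2=\Pi_0\mathsf v\K_0k.
\]
Then $U=\Zs k-\rho_1$, and $\rho:=\mathsf TU-k=\K_0\rho_2-\Pi_0\mathsf w\rho_1$.
Insert this in the identity
\[
\langle\K_0\mathsf T^{-1}k,k\rangle
=2\langle\K_0U,k\rangle-\langle\K_0\mathsf wU,U\rangle
+\langle\K_0\mathsf T^{-1}\rho,\rho\rangle,
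\]
and use $\rho_1\perp\mathcal V_0$. We obtain
\begin{equation}\label{main}
\langle\K_0\mathsf T^{-1}k,k\rangle-\langle\K_0k,k\rangle
=\langle\mathsf yk,\K_0k\rangle+2\langle\mathsf v\K_0k,\rho_1\rangle
+O(\|\rho_1\|^2+\|\rho_2\|^2),
\end{equation}
where the measure $\mathsf y=2\Zs-\Zs\Zs^{*-1}-1$ has norm $O(1/\omega)$.

Now we choose $f$. Solving a Volterra equation in \eqref{W}, we find a delta
family $\tilde f_\eta$ with $(\W\tilde f_\eta)_+=1/\eta$ on $(t,t+\eta)$.
Then $f_\eta=(1-\Ps)\Zs^*\tilde f_\eta$ is a delta family too, and the
corresponding $k$ is $\Pi_0\tilde f_\eta$. By \eqref{red} and Lemma \ref{l31},
the left side of \eqref{main} tends to $\frac12(\mu(t)-\mu_0(t))$.

We transfer the right side by Lemma \ref{l32}. Let
$a=\eta^{-1}\mathbf 1_{(0,\eta)}$. Each of $\W k$ and $D^+[a]$ differs from
$\eta^{-1}\mathbf 1_{(t,t+\eta)}e_+$ by a function supported in $|x-t|\leq\eta$
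and bounded by $\frac12\mu_0(t)+o(1)$. So for small $\eta$
\[
\|\W k-D^+[a]\|\ll r(t)\,\eta^{1/2},\qquad\|k\|\ll\eta^{-1/2}.
\]
Each of the four terms on the right of \eqref{main} is a quadratic form in
$\W k$ of norm $O(1/\omega)$. Replacing $\W k$ by $D^+[a]$ therefore costs
$O(r(t)/\omega)$. The vector $\W\K_0k$ is then replaced by $D^-[a(-\,\cdot)]$.

The first term is now an integral of forms \eqref{B0}, and $\|\rho_1\|^2$ is an
integral of the first form in \eqref{B}. In particular $\rho_1$ stays bounded.
The part of the measure $\mathsf v$ on $[0,\eta]$ contributes $O(\eta^{1/2})$ in
norm to $\mathsf v\K_0k$, so it may be discarded. After that, the two remaining
terms are integrals of the last two forms in \eqref{B}.
By \eqref{kb}, all four terms are $O((\alpha+r(t))/\omega)$. Letting $\eta\to0$
gives
\[
\mu(t)-\mu_0(t)\ll_L1+r(t)/\omega.
\]
With \eqref{mu0} and $q_\alpha\geq1-\alpha/r$, this proves Theorem \ref{t1}.
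\qed

\section{Proof of Theorem \ref{t2}}\label{s5}

Let $S(t)$ be the Markov process on $\{\pm1\}$ that starts at $+1$ and changes
sign at rate $\mu(t)\geq0$. Then
$\mathbb E\,S(t)S(t')=\gamma(t)/\gamma(t')$ for $t\leq t'$. Hence the spins
$S(jT/n)$ have the law of the chain defining $\mathcal Z_{T,n}(0)$.
By bounded convergence, the inner limit in the theorem is
$\mathbb E\exp(h\int_0^TS)$.

Put $h=-iz$ and define $U_T,V_T$ by
\[
U_T(t)\mp iV_T(t)
=\mathbb E\Bigl[\exp\Bigl(-iz\int_t^TS\Bigr)\Bigm|S(t)=\pm1\Bigr].
\]
Kolmogorov's backward equation reads $U_T'=zV_T$ and $V_T'=-zU_T+2\mu V_T$.
Thus $(U_T,V_T/\gamma)$ solves \eqref{can}, and
\[
U_T(t)=1-z\int_t^TV_T(u)\,du,\qquad
V_T(t)=z\int_t^T\frac{\gamma(t)}{\gamma(u)}\,U_T(u)\,du.
\]
By Theorem \ref{t1},
$\varkappa(t):=\int_t^\infty\gamma(t)\gamma(u)^{-1}du\ll e^{-t/\lambda}$,
where constants may now depend on $\omega$. The $n$th term in the iteration
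of these equations is at most $(|z|^2\int_t^\infty\varkappa)^n/n!$.
So $(U_T,V_T)$ converges, locally uniformly in $z$, to a pair $(U,V)$ that
tends to $(1,0)$ as $t\to\infty$.

At $t=\lambda\log(2+|z|)$ the same bound gives $|U|+|V|\leq e^{O(1+|z|)}$.
Going back to $t=0$ multiplies $\max_\pm|U\pm iV|$ by at most $e^{|z|t}$.
Hence $U(0,z)$ and $V(0,z)$ are entire of order at most one.

For nonreal $z$, equation \eqref{can} gives
$\partial_t\Im(\bar AB)=-\Im z\,(|A|^2/\gamma+\gamma|B|^2)$.
So $|A|^2/\gamma+\gamma|B|^2$ is integrable by (H3). The function
$(|U|^2+|V|^2)/\gamma$ is integrable as well. The Wronskian $AV/\gamma-BU$ is
therefore integrable, and it is constant in $t$, so it is zero.

Neither solution vanishes identically for any $z$, because $U\to1$ and because
$E(z)$ and $E(-z)$ have no common zero. Thus $(A,B)=F(z)\,(U,V/\gamma)$, where
$F$ is entire, even, free of zeros, and of order at most one. Hence $F$ is the
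constant $E(0)$, and $U(0,z)-iV(0,z)=E(z)/E(0)$.
\qed

\section{Proof of Theorem \ref{t3}}\label{s6}

\subsection{Necessity}
Assume (1), and keep the notation of Section \ref{s5}. Since
$\mathbb E(\int_T^{T'}S)^2\leq2\int_T^\infty\varkappa$, the integral
$\int_0^\infty S$ converges in mean square. By Theorem \ref{t2}, its law has
the continuous density $\Phi_L(u)e^{\omega u}/\xi_L(\sigma)$.
This justifies \eqref{intro}.

The variable $M_T=S(T)\int_T^\infty S$ is independent of the path on $[0,T]$ and
tends to $0$ in probability. Consider the event that $S$ changes sign exactly
twice in $[0,T]$. On this event, $\int_0^TS$ has a density $p_T$ on $(-T,T)$
with
\[
p_T(T-2v)=c_T\int_0^{T-v}\mu(x)\mu(x+v)\,dx,\qquad c_T>0.
\]
This is continuous, and it is positive because $\{\mu>0\}$ is open and dense.
Therefore
$\Phi_L(u)e^{\omega u}/\xi_L(\sigma)\geq\mathbb E\,p_T(u-M_T)$
for almost all $u$. The right side is lower semicontinuous, so the inequality
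holds for all $u$. For any given $u$ the right side is positive when $T$ is
large. This proves (2).

\subsection{Sufficiency}
Assume (2). Then $\Phi_L$ is not odd, so $\xi_L(s)=\xi_L(1-s)$. Changing the
sign of $\xi_L$ does not affect $K$, so we may assume $\Phi_L>0$.

\begin{lemma}\label{l61}
There is $M>0$ such that, for all large $\omega$, we have $K(x)>0$ whenever
$x>0$ and $r(x/2)\leq\alpha-M\alpha^{1/3}$.
\end{lemma}

\begin{proof}
For $p\geq1$ and real $v$, put
$H(p,v)=\log\bigl(\Gamma(p+iv)p^{-iv}/\Gamma(p)\bigr)$.
Then $H(\infty,v)=0$. Taylor's formula and the series for $\Gamma'/\Gamma$ give
\begin{gather}
\partial_pH=\frac{v^2}{2p^2}+O\Bigl(\frac{|v|}{p^2}+\frac{|v|^3}{p^3}\Bigr),
\label{H1}\\
\partial_p\Re H=\sum_{k\geq0}\frac{v^2}{(p+k)((p+k)^2+v^2)}
\geq\frac12\log\Bigl(1+\frac{v^2}{p^2}\Bigr).\label{H2}
\end{gather}
By (H1), $K(x)$ is a positive multiple of
\begin{equation}\label{Kint}
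\int_{-\infty}^\infty
\frac{\xi_L(s_0+iy)}{\xi_L(2\sigma-s_0-iy)}\,e^{-iyx}\,dy
\end{equation}
for every real $s_0<\sigma$ at which the integral converges absolutely.

If the lemma fails, there are sequences $\omega\to\infty$, $M\to\infty$ and
$x$ in the stated range with $K(x)\leq0$. Put
$u=x-\log R-\lambda\log\alpha$ and $v=\lambda y$. After passing to a
subsequence, one of three cases occurs.

\emph{Case 1: $u\to u_0\in\R$.} Take $s_0=\frac12$. By \eqref{stir}, the
integrand in \eqref{Kint}, multiplied by $\xi_L(2\sigma-\frac12)>0$, tends to
$\xi_L(\frac12+iy)e^{-iyu_0}$. We have
$\xi_L(\frac12+iy)\ll(1+|v|)^C|\Gamma(1+iv)|$. So by \eqref{H2} this product is
eventually $O_N((1+|v|)^{-N})$ for each $N$. The normalized integral tends to
$2\pi\Phi_L(u_0)>0$, a contradiction.

In the other cases we choose $s_0$ so that the integrand is a positive multiple
of $\chi(v)(1+o(1))$, uniformly in $v$, where
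\[
\chi(v)=\exp\bigl(H(p,\pm v)-H(p',-v)\bigr),\qquad
p'=\lambda(2\sigma-s_0)+b>p\to\infty.
\]
Put $V=1/p-1/p'$ and $N=p^2V$, so that
$\frac12\min(p,p'-p)\leq N\leq\min(p,p'-p)$.

\emph{Case 2: $u\to+\infty$.} Take the upper sign and $p=\lambda s_0+b$, so that
$p+p'=\alpha+1$. Choose $s_0$ with $pp'=r(x/2)^2/4$. Then
$p\gg e^{u/\lambda}\to\infty$ and $p'-p\geq M^{1/2}\alpha^{2/3}$.
Hence $p^4V^3=p(1-p/p')^3\to\infty$, and so $N\to\infty$. By \eqref{H1},
\[
\log\chi(v)=-\tfrac12Vv^2+O(|v|/p+|v|^3/p^2).
\]

\emph{Case 3: $u\to-\infty$.} Apply the functional equation to the numerator.
Take the lower sign and $p=\lambda(1-s_0)+b$, so that $p'-p=2\lambda\omega$.
Since $x>0$, we can choose $s_0$ with $p'/p=e^{x/\lambda}$. As
$e^{x/\lambda}=o(\omega)$, both $p$ and $N$ tend to infinity.
Integrating \eqref{H1} from $p$ to $p'$ gives
\[
\log\chi(v)=-\tfrac12Vv^2+O(V|v|+V|v|^3/p).
\]

In both cases $\chi(w/\sqrt V)\to e^{-w^2/2}$ for each $w$. By \eqref{H2},
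once $N\geq2$,
\[
|\chi(w/\sqrt V)|\leq\bigl(1+w^2/(4N)\bigr)^{-N/2}\leq(1+w^2/8)^{-1}.
\]
By dominated convergence \eqref{Kint} is eventually positive, which is again a
contradiction.
\end{proof}

Put $r_1=\alpha-M\alpha^{1/3}$. If $t>0$ and $r(t)\leq r_1$, then $\mu(t)>0$ by
Lemma \ref{l61} and \eqref{pos}.

Now let $r(t)\geq r_1$. Since $J_\alpha>0$ on $(0,\alpha]$, inequality
\eqref{pos} for $K_0$ gives $q_\alpha(r_1)\geq J_\alpha(r_1)$.
By \cite[(10.19.8)]{DLMF},
\[
J_\alpha(r_1)\sim(2/\alpha)^{1/3}\mathrm{Ai}(2^{1/3}M)\qquad(\alpha\to\infty),
\]
and $q_\alpha$ is increasing by Lemma \ref{l41}. So Theorem \ref{t1} gives
\[
\mu(t)\geq r(t)\bigl(c_2\,\omega^{-1/3}-c_3\,\omega^{-1}\bigr),
\]
with positive constants depending only on $L$. This is positive for large
$\omega$. Thus $\mu>0$ on $(0,\infty)$, which proves (1).
\qed

\section{Miscellaneous Remarks}\label{s7}

\noindent
(1) The proof of Theorem \ref{t2} shows that $(A(t,z),B(t,z))\to(E(0),0)$ as
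$t\to\infty$. This is condition (4$'$) in the final remark of \cite{Su21},
whose validity is left open there. It therefore holds under the hypotheses of
Theorem \ref{t2}.
\medskip

\noindent
(2) If $\Phi_L$ changes sign, then $\Phi_L(u)\cosh(\omega u)$ is not a multiple
of a probability density. So, apart from kernels that touch zero without
changing sign, Suzuki's Hamiltonian gives a ferromagnet for large $\omega$
whenever any ferromagnet with this magnetization law exists.
\medskip

\noindent
(3) We have not computed an admissible value of $\omega_\zeta$, and we make no
claim about monotonicity for small $\omega$. Our estimates use the Dirichlet
series only through the smallness of $L(s)-1$ far to the right. They say nothing
about the position of the zeros inside the critical strip.

\end{document}
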